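\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lec}{\lesssim}
\newcommand{\ti}{\widetilde}
\newcommand{\ha}{\widehat}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\norm}[2]{\| #1\|_{#2}}

\title[Unconditional uniqueness for periodic mBO]{Unconditional uniqueness for the periodic modified Benjamin-Ono equation by a single normal form reduction}
\author{Claude}
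\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kishimoto's theorem that distributional solutions of the modified Benjamin-Ono equation on the circle are unique in $L^\infty_t(H^s(\T))$ for $s>1/2$.
The original proof uses infinitely many normal form reductions.
Ours uses one, together with the $L^4$ Strichartz estimate and an induction on the length of time intervals.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the modified Benjamin-Ono equation on $\T:=\R/2\pi\Z$,
\begin{equation}\label{mBO}
\p_tu=-\cH\p_x^2u+\sigma u^2\p_xu,\qquad (t,x)\in(0,T)\times\T,
\end{equation}
with the initial condition
\begin{equation}\label{data}
u(0,\cdot)=u_0\in H^s(\T).
\end{equation}
Here $u$ is real valued, $\sigma\in\{\pm1\}$, and $\cH$ is the Hilbert transform, whose symbol is $-i\,\mathrm{sgn}(n)$.
Solutions are understood in the sense of distributions, with $u^2\p_xu=\frac13\p_x(u^3)$.

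Well-posedness in the energy space $H^{1/2}$ is due to Kenig and Takaoka~\cite{KT06} on the line and to Guo, Lin and Molinet~\cite{GLM14} on the circle.
In these works uniqueness holds in auxiliary spaces.
Uniqueness in the whole of $C([0,T];H^s)$, known as \emph{unconditional uniqueness}, was established on the circle for $s>1/2$ by Kishimoto~\cite{K22}.
Later, Molinet and Tanaka~\cite{MT22} treated a large class of equations containing \eqref{mBO} by an energy method, which for \eqref{mBO} requires $s\ge3/4$.

Our purpose is to give a simpler proof of Kishimoto's result.

\begin{thm}[\cite{K22}]\label{thm}
Let $s>1/2$ and $T>0$. Then \eqref{mBO}--\eqref{data} has at most one solution in $C([0,T];H^s(\T))$.
\end{thm}

\begin{rem}
The same is then true in $L^\infty((0,T);H^s(\T))$.
A solution in this class has $\p_tu\in L^\infty_tH^{s-2}$, so by interpolation it belongs to $C([0,T];H^{s'})$ for $1/2<s'<s$.
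\end{rem}

The proof in \cite{K22} applies a gauge transform and then integrates by parts in time infinitely often, following the scheme of \cite{GKO13,K19}.
The resulting terms are indexed by trees and are controlled by a family of quintilinear estimates, proved by lattice point counting and a case analysis.
We proceed differently, on the basis of three observations.

First, a solution $u$ and a primitive of the difference of two solutions satisfy linear equations of the same form, $(\p_t+\cH\p_x^2)U=a\p_xU$.
One estimate for this equation, in $H^s$, serves for both.
We obtain it by gauging each dyadic piece of $U$ separately and measuring it only in Lebesgue norms.
These norms do not see the gauge factor, so we need neither Sobolev estimates for that factor nor an inversion lemma.

Secondly, unless all four frequencies of an interaction are comparable, one integration by parts in time is enough.
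This rests on a single trilinear estimate with a short elementary proof (Proposition~\ref{prop:fundamental}).

Thirdly, the interaction of four comparable frequencies is harmless once $u$ obeys an $L^4_{t,x}$ bound with no loss of derivatives.
The loss in this bound is what leads to the threshold $3/4$ in \cite{MT22}.
At frequency $N$, the lossless bound is trivial on time intervals of length $1/N$.
We show that it passes from length $\lambda/N$ to length $2\lambda/N$ with the same constant.
This induction takes the place of the infinite iteration.

Several of the tools are borrowed.
The gauge transform goes back to Tao~\cite{T04}, and ours is a periodic form of the frequency-localized one in \cite{KT06}; see also \cite{BP08}.
Ifrim and Tataru~\cite{IT19} combined such a gauge with a partial normal form for the Benjamin-Ono equation.
Integration by parts in time as a route to unconditional uniqueness comes from Babin, Ilyin and Titi~\cite{BIT11}.
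Playing the resonance function against the crude bound $(\p_t+\cH\p_x^2)u\in H^{s-1}$, and estimating differences in a weaker norm, are ideas used in \cite{MV15,MT22}.
Frequency-dependent time intervals were used for the Benjamin-Ono equation by Koch and Tzvetkov~\cite{KTz03}.
Recently, Luo and Zheng~\cite{LZ26} also avoided higher-order expansions by proving space-time integrability of arbitrary solutions, for the cubic Schr\"odinger equation on $\T^3$ and by another mechanism.
We use no result of these papers, and no well-posedness theory.
Apart from the Sobolev and Bernstein inequalities and the usual Sobolev product rule, the only quoted result is the Strichartz estimate \eqref{Str}.

Section~\ref{sec:gauge} introduces the linear equation and the gauge transform.
In Section~\ref{sec:nf} we perform the normal form reduction and derive Theorem~\ref{thm} from the trilinear estimate, which is proved in Section~\ref{sec:tri}.

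\smallskip
\textbf{Notations}.
We write $C_TX:=C([0,T];X)$, $f=\sum_n\ha f(n)e^{inx}$, $\LR{n}:=(1+n^2)^{1/2}$ and $\norm{g}{\ell^2_s}:=\norm{\LR{\cdot}^sg}{\ell^2(\Z)}$.
As in \cite{K22}, $n_{12}$ stands for $n_1+n_2$, and so on.
The operator $\p_x^{-1}$ has symbol $\chf{n\ne0}/(in)$.
We set
\[
\cL:=\p_t+\cH\p_x^2,\qquad \omega(n):=n|n|.
\]
Thus $\ha{\cL f}(n)=(\p_t+i\omega(n))\ha f(n)$, and $\cL=\p_t-i\p_x^2$ on functions with positive frequencies.
By considering signs, we see that
\begin{equation}\label{omega}
|\omega(\xi)+\omega(\zeta)|\le|\xi+\zeta|(|\xi|+|\zeta|),\qquad\text{with equality if }\xi\zeta\le0.
\end{equation}

The letters $M,N$ range over $\{1,2,4,\dots\}$.
Fix a smooth even function $\psi:\R\to[0,1]$ with $\psi(\xi)=1$ for $|\xi|\le1$ and $\psi(\xi)=0$ for $|\xi|\ge2$.
Let $P_1$ have symbol $\psi(n)$, and for $N\ge2$ let $P_N$ have symbol $\psi(n/N)-\psi(2n/N)$.
For $N\ge8$ we use three more Fourier multipliers:
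\begin{itemize}
\item $P_N^+$ has symbol $\eta_N(n):=\chf{n>0}\big(\psi(n/N)-\psi(2n/N)\big)$. It is supported in $[N/2,2N]$ and has Lipschitz constant $O(1/N)$. The operators $P_N^+$ are uniformly bounded on $L^r(\T)$, $1\le r\le\infty$.
\item $Q_N:=\sum_{N/4\le M\le4N}P_M$. Its symbol $\theta_N$ equals $1$ for $N/4\le|n|\le4N$ and $0$ for $|n|\le N/8$.
\item $\Pi_N$ has symbol $\chf{|n|\le N/8}$.
\end{itemize}
For a time interval $I$, put $\norm{f}{S(I)}:=\norm{f}{L^\infty(I;L^2)}+\norm{f}{L^4(I\times\T)}$.

\section{Gauge transform}\label{sec:gauge}

It suffices to prove Theorem~\ref{thm} for $1/2<s\le3/4$, and we fix such an $s$.
Let $u,\ti u\in C_TH^s$ be two solutions of \eqref{mBO} with $\norm{u}{C_TH^s},\norm{\ti u}{C_TH^s}\le R$.
Until the last step of the proof we assume $T\le1/64$.
\emph{All implicit constants depend only on $s$ and $R$.}

\subsection{A linear equation}

Set
\[
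a:=\frac\sigma3\big(u^2+u\ti u+\ti u^2\big)=\frac\sigma3\sum_{(p,q)}pq,
\]
where $(p,q)$ runs, here and below, over $(u,u)$, $(u,\ti u)$, $(\ti u,\ti u)$.
We study real-valued solutions $U\in C_TH^s$ of
\begin{equation}\label{lin}
\cL U=a\,\p_xU.
\end{equation}
The product rule
\begin{equation}\label{prod}
\norm{fg}{H^r}\lec\norm{f}{H^s}\norm{g}{H^r},\qquad r\in\{s,s-1\},
\end{equation}
shows that $\cL u,\cL\ti u,\cL U\in C_TH^{s-1}$, and that at each time
\begin{equation}\label{crude}
\norm{\cL u}{H^{s-1}}+\norm{\cL\ti u}{H^{s-1}}\lec1,\qquad \norm{\cL U}{H^{s-1}}\lec\norm{U}{H^s}.
\end{equation}
In particular, the Fourier coefficients of $u,\ti u,U$ are $C^1$ in time.

Two solutions of \eqref{lin} will be used.
When $\ti u=u$, we can take $U=u$.
When $\ti u(0)=u(0)$, we can take $U=W$, where
\begin{equation}\label{W}
W(t):=\int_0^te^{-(t-t')\cH\p_x^2}\big[a(u-\ti u)\big](t')\,dt'.
\end{equation}
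Indeed, $W\in C_TH^s$ is real valued and $\cL W=a(u-\ti u)$.
The functions $\p_xW$ and $u-\ti u$ both vanish at $t=0$, and $\cL$ maps both to $\frac\sigma3\p_x(u^3-\ti u^3)$.
Hence $\p_xW=u-\ti u$, so $W$ solves \eqref{lin} and belongs to $C_TH^{s+1}$.

\subsection{Definition of the gauge transform}

For $N\ge8$ define
\[
b:=\frac\sigma3\sum_{(p,q)}\Pi_Np\,\Pi_Nq,\qquad \phi:=\frac12\p_x^{-1}b,\qquad
V:=i\p_t\phi+\p_x^2\phi+i(\p_x\phi)^2-ib\,\p_x\phi,
\]
omitting the dependence on $N$.
The functions $b$ and $\phi$ are real trigonometric polynomials in $x$ with $C^1$ coefficients.
Let $\beta(t)$ be the spatial mean of $b$, so that $2\p_x\phi=b-\beta$.
Direct differentiation gives
\begin{equation}\label{conj}
(\p_t-i\p_x^2-b\p_x-V)(e^{i\phi}z)=e^{i\phi}(\p_t-i\p_x^2-\beta\p_x)z.
\end{equation}

We recall the periodic Strichartz estimate.
If $I=[t_0,t_1]$, $|I|\le1$ and $(\p_t-i\p_x^2)y=F+E$ on $I\times\T$, then
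\begin{equation}\label{Str}
\norm{y}{S(I)}\lec\norm{y(t_0)}{L^2}+\norm{F}{L^{4/3}(I\times\T)}+\norm{E}{L^1(I;L^2)}.
\end{equation}
This is Zygmund's $L^4$ inequality~\cite{Z74} in its inhomogeneous form, which follows from the homogeneous one by duality and the Christ--Kiselev lemma~\cite{CK01}; see also \cite{B93}.

\begin{lem}\label{lem:Str}
Let $I=[t_0,t_1]\subset[0,T]$, and let $g$ be a trigonometric polynomial in $x$ with $C^1$ coefficients.
If $(\p_t-i\p_x^2-b\p_x-V)g=F+E$, then \eqref{Str} holds with $g$ in place of $y$.
\end{lem}

\begin{proof}
Put $y(t,x):=(e^{-i\phi}g)\big(t,x-\int_0^t\beta\big)$.
By \eqref{conj}, $(\p_t-i\p_x^2)y$ is the same translate of $e^{-i\phi}(F+E)$.
Neither the translation nor the factor $e^{-i\phi}$ changes any norm in \eqref{Str}.
\end{proof}

\begin{lem}\label{lem:V}
We have $V=V_0+V_1$, where
\[
V_1=\frac\sigma3\sum_{(p,q)}\ \sum_{|n_1|,|n_2|\le N/8}\kappa(n_1,n_2)\ha p(n_1)\ha q(n_2)e^{in_{12}x},\qquad|\kappa(n_1,n_2)|\le|n_1|+|n_2|.
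\]
Moreover, $\norm{b}{L^\infty}+\norm{V_0}{L^\infty}\lec1$ and $\norm{V}{L^\infty}\lec N$ on $[0,T]$.
\end{lem}

\begin{proof}
Insert $\p_t\ha p=-i\omega\ha p+\ha{\cL p}$, and the same for $q$, into $\p_t\phi$.
This gives the decomposition with
\[
\kappa(n_1,n_2)=\frac i2\Big(n_{12}-\frac{\omega(n_1)+\omega(n_2)}{n_{12}}\Big)\quad\text{if }n_{12}\ne0,\qquad\kappa(n_1,-n_1)=0,
\]
and
\[
V_0=\frac{i\sigma}6\sum_{(p,q)}\p_x^{-1}\big(\Pi_N\cL p\cdot\Pi_Nq+\Pi_Np\cdot\Pi_N\cL q\big)+i(\p_x\phi)^2-ib\,\p_x\phi.
\]
The bound on $\kappa$ follows from \eqref{omega}.
By \eqref{prod} and \eqref{crude}, $b$ and $V_0$ are bounded in $H^s\subset L^\infty$.
Finally, $\norm{V_1}{L^\infty}\lec N\sum_{(p,q)}\norm{\ha p}{\ell^1}\norm{\ha q}{\ell^1}\lec N$.
\end{proof}

\section{Reduction to the fundamental trilinear estimate}\label{sec:nf}

Throughout this section, $U\in C_TH^s$ is a real-valued solution of \eqref{lin}.

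\subsection{Equation in the Fourier side}

For $(n_1,n_2,n_3)\in\Z^3$ write $n:=n_{123}$, and let
\begin{gather*}
\Phi:=\omega(n)-\omega(n_1)-\omega(n_2)-\omega(n_3),\\
\rho:=\max\{|n|,|n_1|,|n_2|,|n_3|\},\qquad\mu:=\text{the median of }|n_1|,|n_2|,|n_3|.
\end{gather*}
The set of unbalanced interactions is
\[
\cA:=\big\{(n_1,n_2,n_3)\in\Z^3:\ \min\{|n|,|n_1|,|n_2|,|n_3|\}\le\rho/2\big\}.
\]
For a symbol $m$ on $\Z^3$, define
\[
\cT(m;f_1,f_2,f_3):=\sum_{n_1,n_2,n_3}m(n_1,n_2,n_3)\ha f_1(n_1)\ha f_2(n_2)\ha f_3(n_3)e^{inx}.
\]
If $|m|\lec\mu$, the series for each Fourier coefficient converges absolutely, with bound $C\prod_j\norm{f_j}{H^s}$.
To see this, share $\mu$ equally between the two largest input frequencies, apply the Cauchy--Schwarz inequality to those two factors, and put the third in $\ell^1$.

For $N\ge8$ we set
\[
U_N:=P_N^+U,\qquad F_N:=\frac\sigma3\sum_{(p,q)}P_N^+\big(Q_Np\cdot Q_Nq\cdot\p_xQ_NU\big).
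\]
The term $F_N$ contains the interactions of four comparable frequencies.

\begin{lem}\label{lem:symbol}
We have
\begin{equation}\label{eq:UN}
(\cL-b\p_x-V_1)U_N=F_N+\frac\sigma3\sum_{(p,q)}\cT(m_N;p,q,U),
\end{equation}
where $|m_N|\lec\mu\,\chf{\cA}\,\chf{N/4\le n\le4N}$.
\end{lem}

\begin{proof}
Since $\cL U_N=P_N^+(a\p_xU)$, the identity holds with
\[
m_N=in_3\eta_N(n)\Big(1-\prod_{j=1}^3\theta_N(n_j)\Big)-\chf{|n_1|,|n_2|\le N/8}\big(in_3+\kappa(n_1,n_2)\big)\eta_N(n_3).
\]
Consider a point where $m_N\ne0$, and let $\ell:=\max\{|n_1|,|n_2|\}$.

If $\ell\le N/8$, then $\theta_N(n_1)=0$, so
\[
m_N=in_3\big(\eta_N(n)-\eta_N(n_3)\big)-\kappa(n_1,n_2)\eta_N(n_3).
\]
One of $n,n_3$ lies in $[N/2,2N]$, and hence both lie in $[N/4,9N/4]$.
Thus $\ell\le n_3/2$, the point is in $\cA$, and $\mu=\ell$.
The Lipschitz bound on $\eta_N$ and Lemma~\ref{lem:V} give $|m_N|\lec\ell$.

If $\ell>N/8$, only the first term of $m_N$ is present.
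Then $n\in[N/2,2N]$, and for some $j$ we have $|n_j|<N/4\le n/2$ or $|n_j|>4N\ge2n$.
So the point is in $\cA$.
Also $|n_3|\le2N+2\ell\le18\ell$, whence $|m_N|\lec|n_3|\lec\min\{|n_3|,\ell\}\le\mu$.
\end{proof}

\subsection{Normal form reduction}

The following estimate is proved in Section~\ref{sec:tri}.

\begin{prop}\label{prop:fundamental}
Let $K:=\chf{\cA}\,\dfrac{\mu\LR{\rho}}{\LR{\rho}+|\Phi|}$. For non-negative sequences $g_1,g_2,g_3$,
\[
\Big\|\sum_{n=n_{123}}K\,g_1(n_1)g_2(n_2)g_3(n_3)\Big\|_{\ell^2_s}\lec\prod_{j=1}^3\norm{g_j}{\ell^2_s}.
\]
\end{prop}

It allows us to remove the last term of \eqref{eq:UN} in one step.

\begin{lem}\label{lem:nf}
For $N\ge8$ there are functions $B_N$ and $E_N$, where $B_N$ has frequencies in $[N/4,4N]$ and $C^1$ coefficients, such that
\begin{equation}\label{eq:nf}
(\p_t-i\p_x^2-b\p_x-V)(U_N-B_N)=F_N+E_N
\end{equation}
and, for every $t\in[0,T]$,
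\begin{equation}\label{est:nf}
\sum_{N\ge8}N^{2s}\Big(N^2\norm{B_N(t)}{L^2}^2+\norm{E_N(t)}{L^2}^2\Big)\lec\norm{U(t)}{H^s}^2.
\end{equation}
\end{lem}

\begin{proof}
Write $m_N=r_N+i\Phi h_N$, with $r_N$ supported in $\{|\Phi|\le\LR{\rho}\}$ and $h_N$ supported in $\{|\Phi|>\LR{\rho}\}$.
By Lemma~\ref{lem:symbol},
\begin{equation}\label{rh}
|r_N|+\LR{\rho}|h_N|\lec K\,\chf{N/4\le n\le4N}.
\end{equation}
Define
\begin{align*}
B_N&:=\frac\sigma3\sum_{(p,q)}\cT(h_N;p,q,U),\\
\cR_N&:=\frac\sigma3\sum_{(p,q)}\Big[\cT(r_N;p,q,U)-\cT(h_N;\cL p,q,U)\\
&\hspace{90pt}-\cT(h_N;p,\cL q,U)-\cT(h_N;p,q,\cL U)\Big].
\end{align*}
Put $f^\sharp(n):=|\ha f(n)|+\LR{n}^{-1}|\ha{\cL f}(n)|$.
By \eqref{crude}, $\norm{p^\sharp}{\ell^2_s}+\norm{q^\sharp}{\ell^2_s}\lec1$ and $\norm{U^\sharp}{\ell^2_s}\lec\norm{U}{H^s}$.
Since $N$ and all $\LR{n_j}$ are $O(\LR{\rho})$ on the support of $h_N$, \eqref{rh} gives
\[
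N|\ha B_N(n)|+|\ha\cR_N(n)|\lec\chf{N/4\le n\le4N}\sum_{(p,q)}\ \sum_{n=n_{123}}K\,p^\sharp(n_1)q^\sharp(n_2)U^\sharp(n_3).
\]
Each $n$ lies in boundedly many of the intervals $[N/4,4N]$.
Proposition~\ref{prop:fundamental} therefore yields \eqref{est:nf} with $\cR_N$ in place of $E_N$.

For fixed $n_1,n_2,n_3$, the Leibniz rule reads
\[
(\p_t+i\omega(n))\big(\ha p\,\ha q\,\ha U\big)=i\Phi\,\ha p\,\ha q\,\ha U+\ha{\cL p}\,\ha q\,\ha U+\ha p\,\ha{\cL q}\,\ha U+\ha p\,\ha q\,\ha{\cL U}.
\]
Multiply by $h_N$, integrate in time, and sum over $n=n_{123}$.
All the series converge absolutely, with bounds uniform in $t$, by the estimate just proved and by $|\Phi h_N|\lec\mu$.
Their sums are continuous in $t$, being bounded trilinear forms of continuous functions.
Hence $B_N$ has $C^1$ coefficients and
\[
\frac\sigma3\sum_{(p,q)}\cT(m_N;p,q,U)=\cL B_N+\cR_N.
\]
As $U_N-B_N$ has positive frequencies, \eqref{eq:UN} turns into \eqref{eq:nf} with
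\[
E_N:=\cR_N-V_0U_N+(b\p_x+V)B_N.
\]
By Lemma~\ref{lem:V}, $\norm{E_N}{L^2}\lec\norm{\cR_N}{L^2}+\norm{U_N}{L^2}+N\norm{B_N}{L^2}$, and \eqref{est:nf} follows.
\end{proof}

\subsection{Estimate for the linear equation}

For $1\le\lambda\le\infty$ define
\[
\norm{f}{Z_\lambda}:=\sup_N\ \sup_{I\subset[0,T],\ |I|\le\lambda/N}N^s\norm{P_Nf}{L^4(I\times\T)},
\]
where $I$ denotes a closed interval.
These norms increase to $\norm{f}{Z_\infty}$ as $\lambda\to\infty$.
Bernstein's inequality gives $\norm{P_Nf}{L^4(I\times\T)}\lec(N|I|)^{1/4}\norm{P_Nf}{L^\infty(I;L^2)}$, and therefore
\begin{equation}\label{Z1}
\norm{f}{Z_1}\lec\norm{f}{C_TH^s},\qquad\norm{f}{Z_\infty}\lec\norm{f}{C_TH^{s+1/4}}.
\end{equation}
By cutting an interval in half, we also have
\begin{equation}\label{Z2}
\norm{f}{Z_{2\lambda}}\le2\norm{f}{Z_\lambda}.
\end{equation}

\begin{prop}\label{prop:lin}
Let $\delta:=s-1/2$ and $1\le\lambda\le\infty$, and suppose that $u,\ti u,U$ have finite $Z_\lambda$ norms.
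Then there is a non-negative sequence $(c_N)$ with
\[
\Big(\sum_Nc_N^2\Big)^{1/2}\lec T^\delta\Big(\norm{U}{C_TH^s}+\big(\norm{u}{Z_\lambda}+\norm{\ti u}{Z_\lambda}\big)^2\norm{U}{Z_\lambda}\Big)
\]
such that, for every $N$ and every $I=[t_0,t_1]\subset[0,T]$ with $|I|\le\lambda/N$,
\begin{equation}\label{est:lin}
N^s\norm{P_NU}{S(I)}\lec N^s\norm{P_NU(t_0)}{L^2}+c_N.
\end{equation}
The implicit constants are independent of $\lambda$ and $T$.
\end{prop}

\begin{proof}
Suppose first that $N<T^{-1/2}$.
Then $N|I|\le1$, so Bernstein's inequality, Duhamel's formula and \eqref{crude} give
\[
\norm{P_NU}{S(I)}\lec\norm{P_NU}{L^\infty(I;L^2)}\lec\norm{P_NU(t_0)}{L^2}+TN^{1-s}\norm{U}{C_TH^s}.
\]
We take $c_N:=TN\norm{U}{C_TH^s}$. The $\ell^2$ norm of these terms is $O(T^{1/2}\norm{U}{C_TH^s})$.

Now let $N\ge T^{-1/2}\ge8$, and write $D:=(\norm{u}{Z_\lambda}+\norm{\ti u}{Z_\lambda})^2\norm{U}{Z_\lambda}$.
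The interval $I$ is a union of four intervals of length at most $\lambda/(4N)$.
Hence $\norm{Q_Nf}{L^4(I\times\T)}\lec N^{-s}\norm{f}{Z_\lambda}$ for any $f$, and the H\"older and Bernstein inequalities give
\[
\norm{F_N}{L^{4/3}(I\times\T)}\lec N^{1-3s}D.
\]
By Bernstein's inequality and \eqref{est:nf},
\[
\norm{B_N}{S(I)}\lec N^{1/4}\norm{B_N}{C_TL^2}\lec N^{-3/4-s}\norm{U}{C_TH^s}.
\]
Apply Lemma~\ref{lem:Str} to \eqref{eq:nf}, and note that $P_NU=2\,\mathrm{Re}\,U_N$ because $U$ is real.
We obtain \eqref{est:lin} with
\[
c_N:=N^{-3/4}\norm{U}{C_TH^s}+N^s\norm{E_N}{L^1([0,T];L^2)}+N^{1-2s}D.
\]
By \eqref{est:nf} and Minkowski's inequality, the $\ell^2$ norm of these terms over $N\ge T^{-1/2}$ is at most a constant times $(T^{3/8}+T)\norm{U}{C_TH^s}+T^\delta D$.
Since $\delta\le1/4$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

\emph{Step 1: every solution has finite $Z_\infty$ norm.}
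By \eqref{Z1} and \eqref{Z2}, $\norm{u}{Z_\lambda}$ is finite for $\lambda=1,2,4,\dots$.
Apply Proposition~\ref{prop:lin} with $\ti u$ replaced by $u$ and with $U=u$, and take the supremum over $N$ and $I$.
Together with \eqref{Z1}, this gives a constant $C_0=C_0(s,R)$ such that
\begin{equation}\label{boot}
\norm{u}{Z_1}\le C_0,\qquad\norm{u}{Z_\lambda}\le C_0+C_0T^\delta\norm{u}{Z_\lambda}^3\quad(\lambda=1,2,4,\dots).
\end{equation}
Assume that $T$ is so small that $(4C_0)^3T^\delta\le1$.
If $\norm{u}{Z_\lambda}\le2C_0$, then $\norm{u}{Z_{2\lambda}}\le4C_0$ by \eqref{Z2}, and \eqref{boot} improves this to $\norm{u}{Z_{2\lambda}}\le2C_0$.
By induction the bound holds for all dyadic $\lambda$.
The same argument applies to $\ti u$, so
\begin{equation}\label{Zinf}
\norm{u}{Z_\infty}\le2C_0,\qquad\norm{\ti u}{Z_\infty}\le2C_0.
\end{equation}

\emph{Step 2: uniqueness.}
Suppose that $u(0)=\ti u(0)$, and let $W$ be given by \eqref{W}.
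Since $W\in C_TH^{s+1}$, its $Z_\infty$ norm is finite by \eqref{Z1}.
Apply Proposition~\ref{prop:lin} with $U=W$, $\lambda=\infty$ and $I=[0,T]$.
Using $W(0)=0$ and \eqref{Zinf}, we get
\begin{align*}
\norm{W}{C_TH^s}+\norm{W}{Z_\infty}&\lec\Big(\sum_NN^{2s}\norm{P_NW}{S([0,T])}^2\Big)^{1/2}\\
&\lec T^\delta\big(\norm{W}{C_TH^s}+\norm{W}{Z_\infty}\big).
\end{align*}
Thus there is $T_*=T_*(s,R)>0$ such that $W=0$, and hence $u-\ti u=\p_xW=0$, whenever $T\le T_*$.
For general $T$, we apply this successively on finitely many intervals of length at most $T_*$.
\hfill$\Box$

\section{Proof of the fundamental trilinear estimate}\label{sec:tri}

Arrange $-n,n_1,n_2,n_3$ as $\nu_1,\nu_2,\nu_3,\nu_4$ with $|\nu_1|\ge|\nu_2|\ge|\nu_3|\ge|\nu_4|$, breaking ties by any fixed rule.
Then $\nu_{1234}=0$, $\rho=|\nu_1|$ and $\Phi=-\sum_j\omega(\nu_j)$.
Put $k:=\nu_{34}=-\nu_{12}$.

\begin{lem}\label{lem:res}
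We have $|\Phi|\ge|k|(|\nu_1|-|\nu_4|)$. Consequently, $K\lec\mu/\LR{k}$.
\end{lem}

\begin{proof}
If $\nu_1\nu_2>0$, then $|\nu_1|+|\nu_2|=|k|\le|\nu_3|+|\nu_4|$.
In that case all four moduli are equal and the inequality is trivial.
Otherwise \eqref{omega} gives
\[
|\Phi|\ge|k|(|\nu_1|+|\nu_2|)-|k|(|\nu_3|+|\nu_4|)\ge|k|(|\nu_1|-|\nu_4|).
\]
On $\cA$ this implies $|\Phi|\ge|k|\rho/2$.
The bound on $K$ follows, since $\rho\ge1$ whenever $\mu\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fundamental}]
We first show that
\begin{equation}\label{weight}
\frac{\LR{n}^s\mu}{\LR{n_1}^s\LR{n_2}^s\LR{n_3}^s}\lec\frac{\LR{\nu_3}^{1-s}}{\LR{\nu_4}^s}.
\end{equation}
By symmetry we may assume $|n_1|\ge|n_2|\ge|n_3|$, so that $\mu=|n_2|$.
If $|n|\ge|n_2|$, then $|\nu_3|=|n_2|$ and $|\nu_4|=|n_3|$, and \eqref{weight} follows from $|n|\le3|n_1|$.
If $|n|<|n_2|$, then $|\nu_3|,|\nu_4|$ are $|n|,|n_3|$ in some order, and the left side of \eqref{weight} is at most
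\[
\LR{n_2}^{1-2s}\frac{\LR{n}^s}{\LR{n_3}^s}\le\LR{\nu_3}^{1-2s}\frac{\LR{\nu_3}^s}{\LR{\nu_4}^s}.
\]
This proves \eqref{weight}.

Next, if $|\nu_3|\ge2|\nu_4|$, then $\LR{k}\sim\LR{\nu_3}$, and otherwise $\LR{\nu_4}\sim\LR{\nu_3}\gtrsim\LR{k}$.
Combining this with Lemma~\ref{lem:res} and \eqref{weight}, we find
\[
\frac{\LR{n}^sK}{\LR{n_1}^s\LR{n_2}^s\LR{n_3}^s}\lec\frac{\LR{\nu_3}^{1-s}}{\LR{\nu_4}^s\LR{k}}\lec\frac1{\LR{\nu_3}^s\LR{\nu_4}^s}+\frac1{\LR{k}^{2s}}.
\]
We now use duality and split the sum according to the $24$ possible arrangements of the frequencies.
It remains to check that
\[
\sum_{\nu_{1234}=0}\Big(\frac1{\LR{\nu_3}^s\LR{\nu_4}^s}+\frac1{\LR{\nu_{34}}^{2s}}\Big)\prod_{j=1}^4\gamma_j(\nu_j)\lec\prod_{j=1}^4\norm{\gamma_j}{\ell^2}
\]
for non-negative sequences $\gamma_j$, where the $\nu_j$ are no longer required to be ordered.
For the first term, fix $\nu_3,\nu_4$, apply the Cauchy--Schwarz inequality to $\gamma_1,\gamma_2$, and use $\norm{\LR{\cdot}^{-s}\gamma_j}{\ell^1}\lec\norm{\gamma_j}{\ell^2}$.
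The second term equals
\[
\sum_{k\in\Z}\LR{k}^{-2s}(\gamma_1*\gamma_2)(-k)\,(\gamma_3*\gamma_4)(k)\le\Big(\sum_{k\in\Z}\LR{k}^{-2s}\Big)\prod_{j=1}^4\norm{\gamma_j}{\ell^2},
\]
and the last sum is finite because $s>1/2$.
\end{proof}

\end{document}
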